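\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Long}{\mathbb{L}}
\newcommand{\CLong}{\tilde{\mathbb{L}}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Critical Amplitude and Upper Branch in the Einstein Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The extended conformal thin sandwich equations determine initial data for
general relativity together with a lapse and a shift. Pfeiffer and York found
numerically that they have two branches of solutions, which meet at a critical
amplitude. We prove that a branch leaves the weak-field solution, turns, and
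returns to zero amplitude with unbounded energy for {\em every} rapidly
decreasing $(t,\phi)$-symmetric choice of free data with Yamabe-positive metric
and a velocity that is not pure gauge. At small amplitude $\lambda$, every
axisymmetric upper solution has energy of order $\lambda^{-1/3}$ and contains an
apparent horizon. We also prove that the Teukolsky-wave data of Pfeiffer and York
have such a solution at {\em all} small amplitudes. The main ingredient is a
Liouville theorem for the coupled system.
\end{abstract}

\maketitle

Initial data for Einstein's equations must satisfy four constraints. The
conformal thin sandwich method~\cite{York99} turns them into elliptic equations
for a conformal factor and a shift. Its extended version
(XCTS)~\cite{PY03} prescribes the time derivative of the mean curvature as well,
and so adds an equation for the lapse. On maximal slices the four original
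equations decouple and have at most one solution. The five extended equations do
not decouple. For a family of gravitational wave data, Pfeiffer and
York~\cite{PY05} computed two solutions below a critical amplitude and found none
above it. They followed the upper branch down to amplitude $0.02$ and suggested
that it continues to zero amplitude with diverging conformal factor.

Later work has explained this behavior through models and conditional arguments.
Baumgarte, \'O~Murchadha and Pfeiffer~\cite{BOP07} obtained two branches, and
non-existence for large sources, for a single spherically symmetric equation with
matter; Holst and Kungurtsev~\cite{HK11} studied this model by numerical
continuation. Walsh~\cite{Walsh07} derived a local fold for the XCTS system by
assuming that a solution with a one-dimensional kernel exists and that two
coefficients do not vanish. Refs.~\cite{Rinne08,CC09} reformulate the equations
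to avoid the difficulty. Non-uniqueness theorems are known for a different
system, the four conformal constraints with non-constant mean curvature on closed
manifolds~\cite{Maxwell11,Nguyen15}, where fixed point and degree methods have
also been used~\cite{Nguyen15,Anderson18}. We know of no published proof that the
upper branch of the vacuum XCTS system exists.

Here we give such a proof, without numerical input and without any genericity or
non-degeneracy assumption. It covers a whole symmetry class at all amplitudes,
and the data of~\cite{PY05} at all small amplitudes. It also determines the rate
at which the upper solutions diverge. The strategy is classical: a Liouville
theorem gives a priori bounds by blow-up~\cite{GS81,PQS07}, and the bounds give a
global branch by degree theory~\cite{Rab71}. What is specific to the XCTS system
is that the sources of the Hamiltonian constraint and of the lapse equation
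cancel in the combination $\log(N\psi^8)$. This limits the oscillation of the
conformal lapse enough to control the shift.

We work in vacuum on $\R^3$, with $K=\partial_tK=0$. The physical metric is
$\psi^4\tilde g_{ij}$, the lapse is $N=\psi^6\tilde N$, and
$\tilde u_{ij}=\partial_t\tilde g_{ij}$ is trace-free. With $\chi=N\psi$ and
$U=\tilde R/8$, the XCTS equations are
\begin{align}
-\tilde\nabla^2\psi+U\psi&=V\psi,\label{ham}\\
-\tilde\nabla^2\chi+U\chi&=-7V\chi,\label{lapse}\\
\tilde\nabla_j\big[a(\CLong\beta-\tilde u)^{ij}\big]&=0,\label{mom}
\end{align}
where $(\CLong\beta)^{ij}=2\tilde\nabla^{(i}\beta^{j)}
-\frac23\tilde g^{ij}\tilde\nabla_k\beta^k$ and
\begin{equation}\label{aV}
a=\frac1{\tilde N}=\frac{\psi^7}{\chi},\qquad
V=\frac{\psi^6}{32\chi^2}\,|\CLong\beta-\tilde u|^2 .
\end{equation}
The extrinsic curvature is $K^{ij}=\psi^{-10}\tilde A^{ij}$ with
$\tilde A=\frac a2(\CLong\beta-\tilde u)$, so $V=\frac18\psi^{-8}|\tilde A|^2$.
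Operators without a tilde are Euclidean. We write $r=|x|$ and
$\jx=(1+r^2)^{1/2}$. The letters $c,C$ denote positive constants independent of
the solution and of the amplitude, and $f\asymp g$ means $cg\le f\le Cg$.

The tensors $\tilde g_{ij}-\delta_{ij}$ and $\tilde u_{ij}$ are always smooth and
rapidly decreasing with all derivatives. A {\em solution} is smooth, has
$\psi,\chi>0$, and satisfies $\psi-1,\chi-1,\beta=O(r^{-3/4})$ with first
derivatives $O(r^{-7/4})$. Its ADM energy is denoted by $E$.

We assume that $\tilde g$ is Yamabe positive. Then
$-\tilde\nabla^2\psi_0+U\psi_0=0$ has a positive solution with
$\psi_0\to1$~\cite{CB81,Maxwell05}. Conjugation by $\psi_0$ removes the potential,
so the maximum principle applies to $\psi/\psi_0$ and $\chi/\psi_0$. The Green
operator $G$ of $-\tilde\nabla^2+U$ has kernel
$\asymp|x-y|^{-1}$~\cite{LSW63}. Every solution satisfies
\begin{equation}\label{green}
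\psi=\psi_0+G(V\psi),\qquad
\psi_0\,e^{-7G(V\psi_0)/\psi_0}\le\chi\le\psi_0,
\end{equation}
because the exponential expression is a subsolution of Eq.~(\ref{lapse}).
By Eq.~(\ref{mom}), $\beta$ minimizes $\int a|\CLong\beta-\tilde u|^2$, and hence
\begin{equation}\label{energy}
32\int V\chi\psi=\int a|\CLong\beta-\tilde u|^2\le\int a|\tilde u|^2 .
\end{equation}

We consider two families of free data with amplitude $\lambda\ge0$. Let
$(\rho,\phi,z)$ be cylindrical coordinates and $\xi=\partial_\phi$, so that
$\xi_i\dd x^i=\rho^2\dd\phi$. A {\em twist} vector is one of the form $\omega\xi$
with $\omega$ axisymmetric. A {\em twist} tensor has the form
\begin{equation}\label{twist}
u_{ij}=\xi_i\upsilon_j+\xi_j\upsilon_i,\qquad
\upsilon=\upsilon_\rho(\rho,z)\,\dd\rho+\upsilon_z(\rho,z)\,\dd z .
\end{equation}
These are exactly the axisymmetric fields that are odd under $\phi\to-\phi$.
Since $\Long(\omega\xi)$ has $\upsilon=\dd\omega$, the tensor $u$ is pure gauge
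if $\dd\upsilon\equiv0$. In both families $u$ is a twist tensor with
$\dd\upsilon\not\equiv0$.

The first family consists of the $(t,\phi)$-symmetric data, with a
Yamabe-positive metric of Brill's form~\cite{Brill59}:
\begin{equation}\label{famI}
\tilde g=e^{2q(\rho,z)}(\dd\rho^2+\dd z^2)+\rho^2\dd\phi^2,\qquad
\tilde u=\lambda u .
\end{equation}
Neither $q$ nor $u$ has to be small, and $q=0$ is allowed. The second family is
\begin{equation}\label{famII}
\tilde g=\delta+\lambda h,\qquad \tilde u=\lambda\,\TF_{\tilde g}\,u .
\end{equation}
Here $\TF$ takes the trace-free part, and $h$ is any symmetric tensor. We require
$h$ and $u$ to be invariant under the group $\Gamma$ generated by the rotations
about the $z$-axis and the half-turn about the $x$-axis.

The data of~\cite{PY05} belong to the second family. In spherical coordinates,
their odd-parity wave~\cite{Teuk82} has the form (\ref{twist}) with
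\begin{equation*}
\upsilon=-4k\,\dd z+r^2(\partial_rk)\sin\theta\,\dd\theta,\qquad
k=(r^{-1}\partial_r)^2\,\frac{F(t+r)-F(t-r)}{r},
\end{equation*}
where $F(s)=e^{-(s-20)^2}$. The tensors $h$ and $u$ are this wave and its time
derivative at $t=0$. (The term $F(t-r)$, of size $e^{-400}$, is omitted
in~\cite{PY05}; it makes the wave smooth at the origin.) Both tensors are
$\Gamma$-invariant. Moreover
$\dd\upsilon=r^{-4}\partial_r(r^6\partial_rk)\sin\theta\,\dd r\wedge\dd\theta$,
which vanishes identically for no nonzero smooth decaying profile. So $u$ is not
pure gauge.

Our results are the following.

\stat{Theorem 1} {\em Let $\tilde g$ be Yamabe positive and
$\tilde u=\lambda u$, with no symmetry assumed. Suppose that
$\int u\cdot\sigma\neq0$ for some smooth, compactly supported, transverse
trace-free tensor $\sigma$. Then there is $\lambda_*<\infty$ such that no solution
exists for $\lambda>\lambda_*$. This applies to the family (\ref{famI}).}

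\stat{Theorem 2} {\em For the family (\ref{famI}) the following hold.}

(a) {\em Add a point at infinity, with amplitude zero, to the set of axisymmetric
solutions. A compact connected set joins this point to the solution
$\psi=\chi=\psi_0$, $\beta=0$ at $\lambda=0$. On this set $\lambda$ attains a
maximum $\lambda_c\in(0,\lambda_*]$, and the set contains at least two solutions
for every $0<\lambda<\lambda_c$.}

(b) {\em For small $\lambda>0$ every axisymmetric solution is either lower or
upper, and both kinds occur. The lower solutions converge to the solution at
$\lambda=0$ as $\lambda\to0$. The upper solutions satisfy
\begin{equation}\label{rates}
\psi\asymp1+\frac{\lambda^{-1/3}}{\jx},\qquad N\psi\asymp1,\qquad
E\asymp\lambda^{-1/3}.
\end{equation}
Their coordinate sphere $r=E/4$ is outer trapped and is enclosed by a marginally
outer trapped surface.}

\stat{Theorem 3} {\em For the family (\ref{famII}), and in particular for the data
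of Pfeiffer and York, there are at least two solutions for every sufficiently
small $\lambda>0$. One has $\psi-1,\,N-1=O(\lambda)$. The other has all the
properties of the upper solutions in Theorem~2(b).}

\medskip
We begin with non-existence. The argument extends the one given in~\cite{BOP07}
for the scalar model. The new step is to test against $\sigma$, which eliminates
the shift.

\smallskip\noindent{\em Proof of Theorem 1.}
Let $B_*$ be a ball containing the support of $\sigma$, and let
$P=\inf_{B_*}\psi\ge c$. Since $\int\CLong\beta\cdot\sigma=0$,
\begin{equation}\label{test}
\lambda\Big|\int u\cdot\sigma\Big|\le\int|\CLong\beta-\tilde u|\,|\sigma| .
\end{equation}
By Eq.~(\ref{green}), $\int_{B_*}V\psi\le CP$ and $1/a\le CP^{-7}$ on $B_*$. The
Cauchy--Schwarz inequality gives
\begin{equation*}
\lambda^2\Big(\int u\cdot\sigma\Big)^2
\le32\int_{B_*}V\chi\psi\int\frac{|\sigma|^2}{a}\le CP^{-6}\le C .
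\end{equation*}
For the family (\ref{famI}), take $Y(\rho,z)$ smooth with compact support in
$\rho>0$, and put
\begin{equation*}
\sigma^{ij}=\xi^i\alpha^j+\xi^j\alpha^i,\qquad
\alpha=e^{-2q}\rho^{-3}(\partial_\rho Y\,\partial_z-\partial_zY\,\partial_\rho).
\end{equation*}
This tensor is transverse and trace-free, and
$\int u\cdot\sigma=4\pi\int Y(\partial_z\upsilon_\rho-\partial_\rho\upsilon_z)
\,\dd\rho\,\dd z$ is nonzero for suitable $Y$.\done

For a flat metric the bound is explicit. If $B_*$ has diameter $d$, then
$\int_{B_*}V\psi\le4\pi d(P-1)$ and $\chi\le1$. Maximizing $(P-1)P^{-7}$ gives
$\lambda^2(\int u\cdot\sigma)^2\le128\pi\,6^67^{-7}\,d\int|\sigma|^2$.

\medskip
To find solutions we need a priori bounds. Consider the family (\ref{famI}) with
$\psi$ and $\chi$ axisymmetric. For given $a$, Eq.~(\ref{mom}) has at most one
decaying solution, since no conformal Killing field vanishes at
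infinity~\cite{CO81}. Symmetry therefore forces $\beta=\omega\xi$. Multiplying
Eqs.~(\ref{ham}) and (\ref{lapse}) by $e^{2q}$ and absorbing this factor in $U$
and $V$, we obtain Eqs.~(\ref{ham})--(\ref{aV}) with the {\em Euclidean} metric
and the potential $U=-\frac14(\partial_\rho^2q+\partial_z^2q)$. We call this the
{\em reduced system}. In it,
\begin{equation}\label{scalar}
\nabla\cdot\big[a\rho^2(\nabla\omega-\lambda\upsilon)\big]=0,\qquad
|\Long\beta-\tilde u|^2=2\rho^2|\nabla\omega-\lambda\upsilon|^2 .
\end{equation}
Equations (\ref{green}), (\ref{energy}) and (\ref{test}) still hold, the last with
the factor $e^{-2q}$ dropped from $\sigma$. An {\em entire twist solution} is a
smooth solution of the reduced system on $\R^3$ with $\psi,\chi>0$ axisymmetric
and $\beta=\omega\xi$, with no condition at infinity.

The first lemma uses only Eqs.~(\ref{ham}) and (\ref{lapse}). Fix any center and
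let $B_t$ be the ball of radius $e^t$ about it. A bar denotes the mean over
$\partial B_t$, and $\nabla_S$ is the gradient on the unit sphere. Put
\begin{equation*}
W=\tfrac t2+\overline{\log\psi},\qquad Z=\tfrac t2+\overline{\log\chi},\qquad
I=\overline{|\nabla_S\log a|^2}.
\end{equation*}

\stat{Lemma 1} {\em For every entire twist solution and all $t$ and $t_1<t_2$,
\begin{gather}
\int_{B_t}V\le Ce^t,\qquad \sup_{B_t}\chi\le Ce^{Z-t/2},\qquad
\inf_{B_t}\psi\ge ce^{W-t/2},\qquad \int_{B_t}V\chi\psi\le Ce^{Z+W},\label{ball}\\
\int_{t_1}^{t_2}\Big(Z'^2+7W'^2+\frac I8\Big)\dd t\le2(t_2-t_1)+C .\label{budget}
\end{gather}
The constants depend only on $U$.}

\pf We have
\begin{equation}\label{logs}
\nabla^2\log\psi+|\nabla\log\psi|^2=U-V,\qquad
\nabla^2\log\chi+|\nabla\log\chi|^2=U+7V .
\end{equation}
Multiply these equations in turn by the square of a cutoff function. Since
$\int_{B_t}|U|\le Ce^t$, we find
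$\int_{B_t}(V+|\nabla\log\psi|^2+|\nabla\log\chi|^2)\le Ce^t$ for every ball. By
the Poincar\'e and trace inequalities, $\log\psi$ and $\log\chi$ have bounded mean
oscillation, and their means over $\partial B_t$ and $B_{t+1}$ differ by at most
$C$. By the John--Nirenberg inequality, for a small $p>0$ the means of $\chi^p$
and $\psi^{-p}$ over $B_{t+1}$ are at most $Ce^{p(Z-t/2)}$ and $Ce^{-p(W-t/2)}$.

The functions $\chi/\psi_0$ and $\psi_0/\psi$ are positive subsolutions for the
operator $\nabla\cdot\psi_0^2\nabla$. Moser's local bound therefore gives the two
pointwise estimates (for these tools see~\cite{GT}, Chapters 7 and 8). Positivity
of $\psi$ implies $\psi\ge G(V\psi)$. Hence
$\int_{B_t}V\psi\le Ce^t\inf_{B_t}\psi\le Ce^{W+t/2}$, which completes
Eq.~(\ref{ball}).

In the variable $t$, Eq.~(\ref{logs}) for $w=\log\psi+t/2$ reads
\begin{equation*}
w_{tt}+\nabla_S^2w+w_t^2+|\nabla_Sw|^2=\tfrac14+e^{2t}(U-V).
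\end{equation*}
The same equation holds for $\log\chi+t/2$, with $U+7V$ on the right. Add seven
times the first to the second, so that $V$ cancels, and take means. Since
$\log a=7\log\psi-\log\chi$, we have
$|\nabla_S\log a|^2\le8(|\nabla_S\log\chi|^2+7|\nabla_S\log\psi|^2)$. Thus
$y=Z'+7W'$ satisfies
\begin{equation*}
y'+Z'^2+7W'^2+\frac I8\le2+8e^{2t}\,\overline U .
\end{equation*}
The last term is bounded and integrable in $t$, uniformly in the center. As
$y^2\le8(Z'^2+7W'^2)$, we get $y'\le C-y^2/8$ for all real $t$. This forces
$|y|\le\sqrt{8C}$, since otherwise $y$ would diverge at a finite value of $t$.
Integration gives Eq.~(\ref{budget}).\done

Thus $a$ can oscillate only by a limited amount on a typical sphere. The next
lemma converts such a limit into a Poincar\'e inequality. The numerical constants
matter.

\stat{Lemma 2} {\em Let $a>0$ and $\omega$ be smooth axisymmetric functions on the
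unit sphere, and let
$I=\frac12\int_0^\pi(\partial_\theta\log a)^2\sin\theta\,\dd\theta$. There is a
constant $\omega_*$ such that
\begin{equation}\label{poinc}
\mu\int_0^\pi(\omega-\omega_*)^2a\sin^3\theta\,\dd\theta
\le\int_0^\pi\omega_\theta^2\,a\sin^3\theta\,\dd\theta,\qquad
\mu=\min\Big\{\frac45e^{-I/8},\ \frac{15}4e^{-I/4}\Big\}.
\end{equation}
Moreover $2\sqrt\mu+I/14>1.65$.}

\pf Choose $\theta_0\in(0,\pi)$ and put $\omega_*=\omega(\theta_0)$. Split
$I=I_1+I_2$ into the parts from $\theta<\theta_0$ and $\theta>\theta_0$. Write
$v=\tan^2(\theta/2)$, so that $\dd\theta/\sin\theta=\dd v/2v$. For
$\theta'<\theta<\theta_0$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\log\frac{a(\theta')}{a(\theta)}\le\Big(I_1\log\frac v{v'}\Big)^{1/2}
\le\frac{I_1}4+\log\frac v{v'} .
\end{equation*}
Apply it again to $\omega(\theta')-\omega_*=-\int_{\theta'}^{\theta_0}\omega_\theta$.
On $(0,\theta_0)$, the integral on the left of Eq.~(\ref{poinc}) is then at most
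the integral on the right times
\begin{equation*}
\int_0^{\theta_0}\!\!\int_0^\theta
\frac{a(\theta')\sin^3\theta'}{a(\theta)\sin^3\theta}\,\dd\theta'\dd\theta
\le e^{I_1/4}\int_0^{v_0}\frac83\Big(1-\frac1{(1+v)^3}\Big)\frac{(1+v)^2}{8v}\,\dd v
=e^{I_1/4}\,\frac{v_0f(v_0)}3=:J_1 ,
\end{equation*}
where $f(v)=2+v/2+v^{-1}\log(1+v)$. The function $f$ increases, because it is the
mean of $2+s+(1+s)^{-1}$ over $0<s<v$. On $(\theta_0,\pi)$ the corresponding
factor is $J_2=e^{I_2/4}f(1/v_0)/3v_0$.

As $\theta_0$ goes from $0$ to $\pi$, $J_1/J_2$ goes continuously from $0$ to
$\infty$. Choose $\theta_0$ with $J_1=J_2$. By reflection we may assume $v_0\le1$.
If $v_0\ge1/4$, then
\begin{equation*}
J_1=\sqrt{J_1J_2}\le\tfrac13\sqrt{f(1)f(4)}\,e^{I/8}\le\tfrac54e^{I/8},
\end{equation*}
since $f(1)<3.1932$ and $f(4)<4.4024$. If $v_0<1/4$, then
$J_1\le e^{I/4}f(1)/12\le\frac4{15}e^{I/4}$. This proves Eq.~(\ref{poinc}).

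Finally, minimizing over real $I$ gives
\begin{equation*}
\frac4{\sqrt5}e^{-I/16}+\frac I{14}\ge\frac87\Big(1+\log\frac7{2\sqrt5}\Big)>1.654,
\qquad
\sqrt{15}\,e^{-I/8}+\frac I{14}\ge\frac47\Big(1+\log\frac{7\sqrt{15}}4\Big)>1.664 .
\end{equation*}
\done

\stat{Lemma 3 (Liouville theorem)} {\em An entire twist solution with $U=0$ and
$\tilde u=0$ has $V\equiv0$.}

\pf Center the balls on the axis, and let
$D(t)=\int_{B_t}a\rho^2|\nabla\omega|^2=16\int_{B_t}V\chi\psi$. By
Eq.~(\ref{scalar}), for any constant $\omega_*$,
\begin{equation*}
D=2\pi e^{3t}\int_0^\pi(\omega-\omega_*)\,\omega_t\,a\sin^3\theta\,\dd\theta,\qquad
D'=2\pi e^{3t}\int_0^\pi(\omega_t^2+\omega_\theta^2)\,a\sin^3\theta\,\dd\theta .
\end{equation*}
Lemma~2 gives $D'\ge2\sqrt\mu\,D\ge(1.65-I/14)D$. Suppose $D(t_1)>0$. Since
$D\le Ce^{Z+W}$, there is a constant $C_1$ such that for all $t>t_1$
\begin{equation*}
\int_{t_1}^t\Big(1.65-\frac I{14}\Big)\le C_1+\int_{t_1}^t(Z'+W')
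\le C_1+\int_{t_1}^t\Big(\frac12+\frac{(Z'+W')^2}2\Big).
\end{equation*}
Now $(Z'+W')^2\le\frac87(Z'^2+7W'^2)$. By Eq.~(\ref{budget}),
\begin{equation*}
1.15\,(t-t_1)\le C_1+\frac47\int_{t_1}^t\Big(Z'^2+7W'^2+\frac I8\Big)
\le C_1+C+\frac87(t-t_1).
\end{equation*}
This fails for large $t$, because $8/7<1.143$.\done

We shall use the conformal Korn inequality~\cite{Dain06}. It states that for every
vector field $\beta$ on a ball of radius $R$ in $\R^3$ there is a Euclidean
conformal Killing field $\zeta$ with
\begin{equation}\label{korn}
\int\big(|\nabla(\beta-\zeta)|^2+R^{-2}|\beta-\zeta|^2\big)\le C\int|\Long\beta|^2 .
\end{equation}

\stat{Lemma 4} {\em There is a constant $C$, depending only on $U$ and $u$, with
the following property. Every entire twist solution, at any amplitude, for which
$\sup\jx^2V$ is finite satisfies $V\le C\jx^{-2}$.}

\pf Otherwise there are solutions, with amplitudes $\lambda_j$, and points $x_j$
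such that $\langle x_j\rangle^2V(x_j)\ge\frac12\sup\jx^2V\to\infty$. Put
$r_j=V(x_j)^{-1/2}$, so that $r_j/\langle x_j\rangle\to0$, and
$\kappa_j=(\psi^3/\chi)(x_j)$. In the coordinate $y=(x-x_j)/r_j$, the fields
\begin{equation*}
\hat\psi=\frac\psi{\psi(x_j)},\quad \hat\chi=\frac\chi{\chi(x_j)},\quad
\hat\beta=\kappa_j\beta,\quad \hat u=r_j\kappa_j\lambda_ju,\quad
\hat V=r_j^2V,\quad \hat U=r_j^2U
\end{equation*}
solve the same equations. On each fixed ball, $\hat U\to0$ and eventually
$\hat V\le3$, while $\hat V(0)=1$. Harnack's inequality and interior estimates
bound $\log\hat\psi$ and $\log\hat\chi$ locally in $C^{1,1/2}$.

We claim that $\hat u$ becomes pure gauge in the limit. Apply Lemma~1 with center
$x_j$ and $e^{t_1}=r_j$. Take $e^{t_2}\asymp\langle x_j\rangle$ so large that
$B_{t_2}\supset B_*$. Since $|\Long\beta-\tilde u|=\sqrt{32V}\chi\psi^{-3}$ and
$\int_{B_*}V\le C$, Eqs.~(\ref{test}) and (\ref{ball}) give
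$\lambda_j\le C\exp(Z-3W+t)|_{t_2}$. Harnack's inequality gives
$\kappa_j^{-1}\asymp\exp(Z-3W+t)|_{t_1}$. Also
$(Z'-3W')^2\le\frac{16}7(Z'^2+7W'^2)$ and $\sqrt{32/7}<2.2$. Therefore
Eq.~(\ref{budget}) implies
\begin{equation*}
\lambda_j\kappa_j\le C\big(\langle x_j\rangle/r_j\big)^{3.2}.
\end{equation*}
The $y$-derivatives of $\hat u$ of order $m\ge3$ are thus locally
$O\big((r_j/\langle x_j\rangle)^{m+1-3.2}\big)$, and they tend to zero.

The quadratic Taylor polynomial of $\hat u$ equals $\Long$ of a cubic vector
field. Indeed, $\Long$ maps the $60$-dimensional space of vector fields of degree
at most three into the $50$-dimensional space of trace-free symmetric tensors of
degree at most two, and its kernel has dimension $10$. After subtracting this
cubic field from $\hat\beta$, we may assume $\hat u\to0$ locally smoothly. The
bound on $\hat V$ then bounds $\Long\hat\beta$. After subtracting a conformal
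Killing field as in Eq.~(\ref{korn}), $\hat\beta$ is locally bounded in $H^1$. By
elliptic regularity a subsequence converges locally smoothly to a solution on
$\R^3$ with $U=0$, $\tilde u=0$ and $V(0)=1$.

If the rescaled axis escapes to infinity, the limit of $\hat\psi$ is invariant
under translations in one direction. It is then a positive superharmonic function
on $\R^2$, hence constant, and $V\equiv0$. Otherwise the limit is axisymmetric and
its $\Long\beta$ is a twist tensor. Average $\beta$ over the rotations about the
axis and take the part that is odd under $\phi\to-\phi$. This leaves $\Long\beta$
unchanged and produces an entire twist solution, so $V\equiv0$ by Lemma~3. Both
cases contradict $V(0)=1$.\done

We can now separate the two branches. The natural variables are
\begin{equation}\label{scale}
\eps=\lambda^{1/3},\qquad \Phi=\eps\psi,\qquad b=\beta/\lambda .
\end{equation}
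The fields $(\Phi,\chi,b)$ solve the equations with velocity $\tilde u/\lambda$
and with the same $V$. The amplitude survives in the boundary value
$\Phi\to\eps$. In these variables $a$ stands for $\Phi^7/\chi$.

We must also allow $\eps=0$. Call an entire twist solution $(\Phi,\chi,b)$ of unit
amplitude {\em normalized}, with parameter $\eps\ge0$, if
\begin{equation*}
\sup\jx^2V<\infty,\qquad \Phi=\eps\psi_0+G(V\Phi),\qquad \chi\to1,\qquad
32\int V\chi\Phi\le\int a|u|^2 .
\end{equation*}
Every axisymmetric solution for the family (\ref{famI}) with $\lambda>0$ gives a
normalized solution.

Whenever $V\le M\jx^{-2}$, Harnack's inequality holds on all spheres about the
origin with a uniform constant. Apply the minimum principle to $\Phi/\psi_0$ and
the maximum principle to $\chi/\psi_0$, and compare $\Phi$ with the Green
function. This gives, with constants depending on $M$,
\begin{equation}\label{harn}
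c\,\Phi(0)\jx^{-1}\le\Phi\le C\,\Phi(0),\qquad \chi\ge c\,\chi(0).
\end{equation}

\stat{Lemma 5} {\em There are constants $c_0,C_0$, depending only on $U$ and $u$,
such that every normalized solution satisfies $V\le C_0\jx^{-2}$, $\Phi(0)\le C_0$
and $\chi(0)\ge c_0$. Moreover, either $\Phi(0)\le2\eps\psi_0(0)$ or
$\Phi(0)\ge c_0$.}

\pf The bound on $V$ is Lemma~4. Put $P=\Phi(0)$ and $X=\chi(0)\le\psi_0(0)$. On
$B_*$ we have $\Phi\asymp P$ and $\chi\asymp X$. Equation (\ref{test}) then gives
$P^3\le CX$, so $P\le C$. By Eq.~(\ref{harn}) and the energy inequality,
$PX\int V/\jx\le CP^7/X$. Hence
\begin{equation*}
\int\frac V{\jx}\le\frac{CP^6}{X^2}\le C .
\end{equation*}
Since $V$ is bounded, $\int V/r\le C$, and the lower bound for $\chi$ in
Eq.~(\ref{green}) yields $X\ge c$. Therefore $\int V/\jx\le CP^6$. Splitting the
integral at $r=\min(1,P^2)$ gives $\int V/r\le CP^4$. Thus
$P-\eps\psi_0(0)=G(V\Phi)(0)\le CP^5$. If $P>2\eps\psi_0(0)$, it follows that
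$P^4\ge1/2C$.\done

For small $\lambda$ the two alternatives exclude each other. They define the
{\em lower} and the {\em upper} solutions.

To construct solutions we write the system as a fixed point problem for
$n=\log\tilde N$. Let $\mathcal X$ be the Banach space of axisymmetric $C^1$
functions with norm $\sup(\jx^{1/2}|n|+\jx^{3/2}|\nabla n|)$. The construction
applies to the reduced system and to metrics close to the Euclidean one. Given
$n\in\mathcal X$, put $a=e^{-n}$ and proceed in three steps.

First, let $\beta$ be the unique minimizer of $\int a|\CLong\beta-\tilde u|^2$
among fields with $\nabla\beta\in L^2$ and $\beta\in L^6$. Hardy's inequality and
interior estimates on balls of radius $\jx/2$ give
$\tilde A=\frac a2(\CLong\beta-\tilde u)=O(\jx^{-3/2})$. Second, solve
$-\tilde\nabla^2\psi+U\psi=\frac18\psi^{-7}|\tilde A|^2$ with $\psi\to1$. The
unique solution lies between the subsolution $\psi_0$ and the supersolution
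$\psi_0+G(\frac18\psi_0^{-7}|\tilde A|^2)$. Third, solve the linear equation
(\ref{lapse}) with $V=\frac18\psi^{-8}|\tilde A|^2=O(\jx^{-3})$ and $\chi\to1$.
Set $T(n)=\log(\chi\psi^{-7})$.

By Eq.~(\ref{green}) and interior estimates, $T(n)$ is bounded in the weighted
$C^{1,1/2}$ norm with fall-off $\jx^{-3/4}$. The bound depends only on the free
data and on $\sup(|n|+\jx|\nabla n|)$. Hence $T$ is compact on $\mathcal X$. Since
each step has a unique solution, $T$ is also continuous in $n$ and in the
parameters of the free data. At a fixed point, elliptic regularity gives
smoothness. Equation (\ref{mom}) gives $\nabla\cdot\Long\beta=O(r^{-3})$, and with
it the required fall-off of $\beta$. So the fixed points are exactly the
axisymmetric solutions.

We record one consequence. If a set of solutions has $\log\psi$, $\log\chi$ and
$\jx^2V$ uniformly bounded, then $\jx|\nabla n|$ is bounded by the gradient
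estimate, and so the set is bounded in $\mathcal X$. By Lemma~5 and
Eq.~(\ref{harn}), this applies to all solutions with $\lambda$ bounded away from
zero. It also applies to all lower solutions.

\smallskip\noindent{\em Proof of Theorem 2(a).}
At $\lambda=0$ the map $T$ is constant, with value $n_0=-6\log\psi_0$. We use
Theorem 3.2 of~\cite{Rab71}: for a compact continuous family of maps that is
constant at $\lambda=0$, the component of the fixed point set in
$[0,\infty)\times\mathcal X$ that contains $(0,n_0)$ is unbounded. On this
component $\lambda\le\lambda_*$, and $\|n\|\to\infty$ forces $\lambda\to0$. Its
one-point compactification is therefore a compact connected set on which
$\lambda$ is continuous, with $\lambda(\infty)=0$.

By Zorn's lemma it contains a minimal compact connected subset $\mathcal K$ that
contains $(0,n_0)$ and $\infty$. These are the only two points with $\lambda=0$,
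so $\lambda_c=\max_{\mathcal K}\lambda>0$. By connectedness, $\mathcal K$ has a
point at each level $\lambda_1\in(0,\lambda_c)$. If it had only one, then
$\mathcal K\cap\{\lambda\le\lambda_1\}$ would be connected, contradicting
minimality.\done

The lower solutions form a bounded, hence precompact, set. They therefore converge
to the unique solution at $\lambda=0$. We also need the Leray--Schauder degree of
$\mathrm{id}-T$ at a fixed small $\lambda>0$. On a large ball it is $0$, by
continuation to $\lambda>\lambda_*$. On the part of that ball where
$\psi(0)<3\psi_0(0)$ it is $1$, by continuation to $\lambda=0$; Lemma~5 excludes
fixed points on the boundary. Consequently
\begin{equation}\label{deg}
\text{the upper solutions have total degree }-1 .
\end{equation}
In particular, both kinds of solution exist. If $q=0$ and $u$ is
$\Gamma$-invariant, the same computation holds in the subspace
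$\mathcal X_\Gamma$ of $\Gamma$-invariant functions.

It remains to describe the upper solutions as $\lambda\to0$, and to carry them
over to the family (\ref{famII}). That family is not a regular perturbation of
the first one, because the weight $a$ degenerates at infinity as $\eps\to0$. We
interpolate by
\begin{equation}\label{homotopy}
\tilde g=\delta+s\lambda h,\qquad \tilde u=\lambda\,\TF_{\tilde g}\,u,\qquad
0\le s\le1 .
\end{equation}

\stat{Lemma 6} {\em Fix $M$. Consider axisymmetric solutions for the family
(\ref{famI}), or $\Gamma$-invariant solutions for the family (\ref{homotopy}),
with $\lambda$ small and
\begin{equation}\label{box}
\sup\jx^2V\le M,\qquad M^{-1}\le\Phi(0)\le M,\qquad \chi(0)\ge M^{-1}.
\end{equation}
Then, with constants $c,C,\gamma>0$ depending on $M$,
\begin{gather}
\Phi\asymp\eps+\jx^{-1},\qquad \chi\asymp1,\label{profile}\\
\jx^2V(x)+\int_{|y|>|x|}V\Phi\,\dd^3y\le C\big(\jx^{-\gamma}+\eps^{1/2}\big).
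\label{tail}
\end{gather}
If $\lambda\to0$, then along a subsequence $\Phi$, $\chi$ and $V$ converge locally
smoothly to those of a normalized solution with $\eps=0$. For the family
(\ref{homotopy}), this limit has $U=0$.}

\pf Equation (\ref{harn}) gives $\chi\asymp1$, $\Phi\le C$ and $\Phi\ge c/\jx$,
and Eq.~(\ref{green}) gives $\Phi\ge c\eps$. By Eq.~(\ref{energy}),
$\int V\Phi\le C$. So the mean of $G(V\Phi)$ over the sphere of radius $r$ is at
most $C/r$. Harnack's inequality now proves Eq.~(\ref{profile}), and
$a\asymp(\eps+\jx^{-1})^7$.

Let $\|\cdot\|$ be the Euclidean norm of $L^2(a\,\dd^3x)$. Let $b_0=\omega\xi$ be
the minimizer of $Q_0(b')=\|\Long b'-u\|^2$, with the same weight $a$. It is a
twist vector by uniqueness. For the reduced system $b=b_0$. We show that
\begin{equation}\label{close}
\|\Long(b-b_0)\|^2\le C\eps^{1/2}
\end{equation}
for the family (\ref{homotopy}).

Let $b'$ be any $\Gamma$-invariant field with $\nabla b'\in L^2$ and $b'\in L^6$.
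Its gradient is obtained from $\Long b'$ by a Calder\'on--Zygmund operator. Such
operators are bounded on $L^2(\jx^{-2}\dd^3x)$, since $\jx^{-2}$ is an $A_2$
weight (\cite{Stein}, Chapter V). Because $a\ge c\eps^5\jx^{-2}$, we get
$\int\jx^{-2}|\nabla b'|^2\le C\eps^{-5}\|\Long b'\|^2$. By $\Gamma$-invariance,
$b'$ has mean zero on every ball about the origin. Poincar\'e's inequality gives,
for $R\ge1$,
\begin{equation}\label{growth}
\int_{r<R}\big(|\nabla b'|^2+R^{-2}|b'|^2\big)\le C\eps^{-5}R^2\|\Long b'\|^2 .
\end{equation}
The operator $\CLong-\Long$ has rapidly decreasing coefficients of size
$\lambda=\eps^3$. Hence $\|(\CLong-\Long)b'\|\le C\eps^{1/2}\|\Long b'\|$.

The functional $Q$ that $b$ minimizes therefore satisfies
$|Q(b')-Q_0(b')|\le C\eps^{1/2}(1+\|\Long b'\|^2)$. Comparison with $b'=0$ bounds
$\|\Long b\|$ and $\|\Long b_0\|$. Since $Q(b)\le Q(b_0)$, we conclude that
$\|\Long(b-b_0)\|^2=Q_0(b)-Q_0(b_0)\le C\eps^{1/2}$. This is Eq.~(\ref{close}).

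Next put $j=a\rho^2(\nabla\omega-\upsilon)$ and
$H(R)=\int_{r>R}a\rho^2|\nabla\omega-\upsilon|^2\le C$. The field $j$ is
divergence-free, so it has no net flux through any sphere. Thus, for any constant
$\omega_*$,
\begin{equation*}
H(R)=-\oint_{r=R}(\omega-\omega_*)\,j_r-\int_{r>R}j\cdot\upsilon .
\end{equation*}
On each sphere $a$ is comparable to a constant. By Lemma~2 with constant weight,
the surface term is at most
$CR\oint a\rho^2(|\nabla\omega-\upsilon|^2+|\upsilon|^2)$ for suitable $\omega_*$.
The same bound shows that the term at infinity, omitted above, vanishes along a
sequence of radii. Since $u$ decreases rapidly, $H\le-CRH'+C/R$ for $R\ge1$.
Integration gives $H\le CR^{-\gamma}$ for some $\gamma\in(0,1)$. Together with
Eq.~(\ref{close}), this bounds the integral in Eq.~(\ref{tail}).

For the pointwise bound we may take $|x|\ge2$. Let $B$ be the ball of radius
$\jx/2$ about $x$, and choose $\zeta$ for $b$ on $B$ as in Eq.~(\ref{korn}). In the
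reduced system $\CLong\zeta=0$. For the family (\ref{homotopy}),
Eq.~(\ref{growth}) shows that $\CLong\zeta$ and its derivatives are
$O(\eps^{1/2}\jx^{-m})$ on $B$ for every $m$. Now $b-\zeta$ solves
Eq.~(\ref{mom}) with velocity $\TF u-\CLong\zeta$, and $|\nabla\log a|\le C/\jx$.
The interior estimate gives
\begin{equation*}
|\CLong b-\TF u|^2(x)\le C\jx^{-3}\Big(1+\int_B|\Long b|^2\Big).
\end{equation*}
Multiplying by $\jx^2\Phi^6$ and using $\jx^{-1}\le C\Phi$, we find
$\jx^2V\le C\jx^{-1}+C\int_Ba|\Long b|^2$. This proves Eq.~(\ref{tail}).

The same interior estimates on fixed balls give locally smooth subconvergence of
$\Phi$, $\chi$ and $b-\zeta$, where $\zeta$ is now chosen on the unit ball. By
Eq.~(\ref{close}) the limit of $\Long b$ is a twist tensor. As in Lemma~4, we may
take the limiting shift to be a twist vector. By Eqs.~(\ref{profile}) and
(\ref{tail}), the representations $\Phi=\eps\psi_0+G(V\Phi)$ and
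$\chi=\psi_0-7G(V\chi)$ pass to the limit, and the limit has
$V\le C\jx^{-2-\gamma}$. Hence $\chi\to1$ there. The energy inequality passes to
the limit by Fatou's lemma and dominated convergence.\done

\smallskip\noindent{\em Proof of Theorem 2(b).}
By Lemma~5 the upper solutions satisfy Eq.~(\ref{box}) with a fixed $M$. Equation
(\ref{profile}) gives the first two statements in Eq.~(\ref{rates}). The rest of
the argument uses only Lemma~6.

Take any sequence with $\lambda\to0$, and use the coordinate $y=\eps x$. By
Eqs.~(\ref{profile}) and (\ref{tail}), a subsequence of $\psi$ converges in
$C^1_{\rm loc}(\R^3\setminus\{0\})$ to a harmonic function. This function is
$\asymp1+|y|^{-1}$, and it tends to $1$ at infinity because
$\psi-\psi_0\le C/|y|$. So it equals $1+m/2|y|$ with $m\asymp1$.

The energy is $E=-\frac1{2\pi}\oint_\infty\partial_r\psi$. By Eq.~(\ref{tail}),
this flux differs by $o(1/\eps)$ from the flux through $|y|=1$. Hence
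$\eps E\to m$, which proves $E\asymp\lambda^{-1/3}$.

After lengths are rescaled by $\eps$, the metric converges away from $y=0$ to the
Schwarzschild metric $(1+m/2|y|)^4\delta$. The rescaled extrinsic curvature has
squared norm $8r^2V\psi^{-4}/|y|^2$, which tends to zero. The sphere $|y|=m/4$ has
negative mean curvature in the limit. So, for small $\lambda$, the outward null
expansion of the sphere $r=E/4$ is negative. On large spheres it is positive. By
the theorem of Andersson and Metzger~\cite{AM09}, a compact region with such inner
and outer boundaries contains a smooth marginally outer trapped surface homologous
to them.\done

\smallskip\noindent{\em Proof of Theorem 3.}
For the family (\ref{famII}), $U$ and $\tilde u$ are $O(\lambda)$. So $T$ maps the
unit ball of $\mathcal X_\Gamma$ into a ball of radius $C\lambda$. Schauder's
fixed point theorem gives the first solution.

For the second, take $c_0,C_0$ from Lemma~5 with $U=0$, and fix
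$M>\max(C_0,1/c_0)$. For each $(s,n)\in[0,1]\times\mathcal X_\Gamma$, the three
steps that define $T$ for the data (\ref{homotopy}) produce $V$, $\Phi$ and
$\chi$. The quantities in Eq.~(\ref{box}) depend continuously on $(s,n)$. For
fixed $\lambda$, the fixed points that satisfy Eq.~(\ref{box}) lie inside some
ball of $\mathcal X_\Gamma$. Let $\mathcal O$ be the relatively open set of
$(s,n)$, with $n$ in a larger ball, on which all inequalities in Eq.~(\ref{box})
are strict.

For small $\lambda$ there is no fixed point on the boundary of $\mathcal O$.
Otherwise a sequence of solutions with $\lambda\to0$ would satisfy
Eq.~(\ref{box}) with at least one equality. By Lemma~6 a subsequence converges to
a normalized solution with $\eps=0$. By Eq.~(\ref{tail}), $\sup\jx^2V$ converges
too, so the limit also has an equality in Eq.~(\ref{box}). But Lemma~5 with
$\eps=0$ gives $\sup\jx^2V\le C_0$, $c_0\le\Phi(0)\le C_0$ and $\chi(0)\ge c_0$.
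This contradicts the choice of $M$.

The degree on $\mathcal O$ is therefore independent of $s$. At $s=0$, and for
$2\eps<1/M$, the set $\mathcal O$ contains all $\Gamma$-invariant upper solutions
and no lower one. So the degree is $-1$ by Eq.~(\ref{deg}), and there is a
solution at $s=1$. It satisfies Eq.~(\ref{box}), and the proof of Theorem~2(b)
applies to it.\done

Upper solutions thus exist down to zero amplitude, as Pfeiffer and York expected.
Along them $\max\psi$ and $E$ grow like $\lambda^{-1/3}$, and $\min N$ falls like
$\lambda^{1/3}$. The physical amplitude $\lambda\max\psi^4$ introduced
in~\cite{PY05} diverges like $\lambda^{-1/3}$. This confirms that small free data
on the upper branch describe a strong gravitational field. The exponent comes from
the scaling (\ref{scale}), and Lemma~5 shows that in the $(t,\phi)$-symmetric
class there are no axisymmetric solutions of intermediate or larger size.

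Some questions remain open. We have not shown that there are exactly two
solutions, that the turning point is parabolic, or that $\lambda_c$ is the largest
amplitude at which any solution exists. For the family (\ref{famII}) our result is
confined to small amplitude, and it does not connect the two solutions. In the
proof of Theorem~2(a), symmetry is essential only for the Liouville theorem. A
version of Lemma~3 for general shifts is therefore the main missing step toward
the same global picture for arbitrary free data.

\end{document}
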